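\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\MV}{\mathsf{MV}}
\newcommand{\hG}{\widehat G}

\title{The extremals of the log-concavity inequalities for integer flows and Kostka numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kostant partition function of a graph, which counts integer flows, and the Kostka numbers are both log-concave along root directions. We determine all equality cases of these inequalities. For flows, nontrivial equality holds exactly when the two vertices involved are joined by a path of edges that every flow uses. For Kostka numbers, it holds exactly when one of $n-1$ explicit linear inequalities is satisfied, and we also treat all skew shapes. In both settings the three numbers must be equal, so that no other geometric progression occurs. The proof for flows builds a dictionary between cuts in a network and the extremals of the Alexandrov--Fenchel inequality.
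\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Log-concavity along root directions}
Let $\delta_1,\ldots,\delta_n$ be the standard basis of $\Z^n$. A function $K:\Z^n\to\Z_{\ge0}$ is \emph{log-concave along root directions} if
\begin{equation}\label{eq:root}
K(\mu)^2\ge K(\mu-\alpha)\,K(\mu+\alpha)
\end{equation}
for every $\mu$ and every root $\alpha=\delta_i-\delta_j$. Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS} discovered that two classical functions of representation theory have this property: Kostant's partition function and the Kostka numbers. They are the weight multiplicities of Verma modules and of finite-dimensional irreducible representations in type $A$.

This paper asks what it means for \eqref{eq:root} to be an equality at \emph{one} weight and \emph{one} root. The answer governs the shape of a weight diagram, and it has to be known before the inequality can be sharpened. It is not clear in advance that a usable answer exists. For Stanley's inequalities for posets, Ma and Shenfeld \cite{MS} found equality cases that rest on two counts happening to agree. Chan and Pak \cite{CP24} then showed that recognizing equality there is not in the polynomial hierarchy, unless the hierarchy collapses. As far as we know, the equality cases for Kostka numbers and for the partition functions of general graphs have been neither determined nor conjectured. We determine both.

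\subsection{The inequalities}
Let $G=(V,E)$ be a finite directed graph without directed cycles. Parallel edges are allowed. For $f\in\R^E$, let $\partial f\in\R^V$ record outflow minus inflow at each vertex. Given $b\in\Z^V$, put
\[
\F_G(b):=\{f\in\Z_{\ge0}^E:\partial f=b\},\qquad K_G(b):=|\F_G(b)|.
\]
When $G$ is complete, $K_G$ is Kostant's partition function. When $G$ is bipartite, it counts contingency tables with a prescribed pattern of zeros. Fix distinct vertices $u,v$, let $\alpha:=\delta_u-\delta_v$, and write
\[
\F_-:=\F_G(b-\alpha),\qquad \F_=:=\F_G(b),\qquad \F_+:=\F_G(b+\alpha).
\]
Then
\begin{equation}\label{eq:flow}
|\F_=|^2\ge|\F_-|\,|\F_+|.
\end{equation}
See \cite{HMMS} for complete graphs, \cite{BLP} for contingency tables, and \cite{KMS} for all graphs. There is one evident source of equality. If a unit can be pushed back and forth between $u$ and $v$ along a fixed route, whichever flow we start from, then the three sets have the same size.

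\begin{definition}
An edge $e\in E$ is \emph{essential} if $f_e\ge1$ for every $f\in\F_=$. An \emph{essential path} is a simple path from $u$ to $v$, with orientations ignored, all of whose edges are essential.
\end{definition}

Next, let $K_{\lambda/\kappa,\mu}$ be the number of semistandard tableaux of skew shape $\lambda/\kappa$ and weight $\mu\in\Z^n$. It is symmetric in the entries of $\mu$, and for $\kappa=\varnothing$ it is the Kostka number $K_{\lambda\mu}$. For $\alpha=\delta_i-\delta_j$,
\begin{equation}\label{eq:kostka}
K_{\lambda/\kappa,\mu}^2\ge K_{\lambda/\kappa,\mu-\alpha}\,K_{\lambda/\kappa,\mu+\alpha}.
\end{equation}
See \cite{HMMS} for straight shapes and \cite{ND} for skew shapes. Throughout we write
\[
p:=\max(\mu_i,\mu_j),\qquad q:=\min(\mu_i,\mu_j),
\]
and we let $\nu_1\ge\cdots\ge\nu_{n-2}$ be the remaining entries of $\mu$.

\begin{definition}
A semistandard tableau of shape $\lambda/\kappa$ and weight $(p,q,\nu)$ is \emph{blocked} if its entries $1$ and $2$ form a lattice word when the rows are read from right to left, starting with the top row.
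\end{definition}

The blocked tableaux are those on which the crystal operator that turns a $2$ into a $1$ is undefined.

\subsection{The extremals}
If the left side of \eqref{eq:flow} or \eqref{eq:kostka} is zero, equality holds automatically. In all other cases it is described by the following results.

\begin{theorem}[\textbf{Extremals for flows}]\label{thm:flow}
Suppose that $\F_=\ne\varnothing$. The following are equivalent:
\begin{enumerate}[(i)]
\item $|\F_=|^2=|\F_-|\,|\F_+|$.
\item $|\F_-|=|\F_=|=|\F_+|$.
\item There is an essential path.
\end{enumerate}
\end{theorem}

The theorem excludes two phenomena, both of which occur for closely related inequalities. Part (ii) rules out non-constant geometric progressions, which appear for the Kahn--Saks inequality \cite{vHYZ}. Part (iii) rules out equality by numerical balance, which appears for Stanley's inequalities \cite{MS}. Whenever the three counts agree, adding one fixed vector gives bijections $\F_-\to\F_=\to\F_+$.

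\begin{example}
Let $G$ have the edges $u\to v$, $u\to z$, $v\to z$, and let $(b_u,b_v,b_z)=(k+1,-k,-1)$. The number of flows is $1$ for $k=-1$ and $2$ for $k\ge0$. When $k\ge0$, the edge $u\to v$ carries $k$ units in one flow and $k+1$ in the other. It is therefore essential exactly when $k\ge1$, and these are the values at which \eqref{eq:flow} is an equality.
\end{example}

Capacities can be added at no cost. The next statement covers contingency tables with arbitrary bounds on their cells.

\begin{corollary}\label{cor:cap}
Let $D$ be a finite directed graph with capacities $c_e\in\Z_{\ge0}\cup\{\infty\}$, in which the edges of infinite capacity form no directed cycle. Let $K(b)$ count the integer vectors $f$ with $0\le f\le c$ and $\partial f=b$, and suppose that $K(b)>0$. Then $K(b)^2=K(b-\alpha)K(b+\alpha)$ if, and only if, $u$ and $v$ are joined by an undirected path on which $0<f_e<c_e$ for every $f$ counted by $K(b)$.
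\end{corollary}

For tableaux, the obstruction to equality is a single blocked tableau.

\begin{theorem}[\textbf{Extremals for skew Kostka numbers}]\label{thm:skew}
Suppose that $K_{\lambda/\kappa,\mu}>0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $K_{\lambda/\kappa,\mu}^2=K_{\lambda/\kappa,\mu-\alpha}K_{\lambda/\kappa,\mu+\alpha}$.
\item $K_{\lambda/\kappa,\mu-\alpha}=K_{\lambda/\kappa,\mu}=K_{\lambda/\kappa,\mu+\alpha}$.
\item There is no blocked tableau.
\end{enumerate}
Moreover, the difference between the two sides of \eqref{eq:kostka} is at least the number of blocked tableaux.
\end{theorem}

Products of Schur functions are skew Schur functions, so this includes the weight multiplicities of all tensor products of irreducible polynomial representations of $\mathrm{GL}_n$. The condition can also be read directly from the partitions.

\begin{theorem}[\textbf{Explicit extremals}]\label{thm:explicit}
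Suppose that $K_{\lambda\mu}>0$. Then $K_{\lambda\mu}^2=K_{\lambda,\mu-\alpha}K_{\lambda,\mu+\alpha}$ if, and only if,
\begin{equation}\label{eq:crit}
q+\nu_1+\cdots+\nu_k>\lambda_1+\cdots+\lambda_k+\lambda_{k+2}\quad\text{for some }0\le k\le n-2.
\end{equation}
For a skew shape with $K_{\lambda/\kappa,\mu}>0$, equality holds in \eqref{eq:kostka} if, and only if, \eqref{eq:crit} holds with $\theta$ in place of $\lambda$ for every Schur function $s_\theta$ that occurs in $s_{\lambda/\kappa}$ and has $K_{\theta\mu}>0$.
\end{theorem}

For example, when $n=3$, condition \eqref{eq:crit} says that $\mu_i$ and $\mu_j$ are both larger than $\lambda_2$ or both smaller than $\lambda_2$.

\begin{remark}[\textbf{Complexity}]
An edge $e$ is essential exactly when $\F_{G-e}(b)=\varnothing$, which is a maximum flow computation. Thus equality in \eqref{eq:flow}, and in \eqref{eq:kostka} for straight shapes, can be decided in polynomial time from binary input. This contrasts with the hardness results of \cite{CP24,CPSY}, and with the $\#\mathsf P$-hardness of computing the numbers themselves \cite{Nar}.
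\end{remark}

\begin{remark}[\textbf{Related work}]
The first combinatorial application of the extremals of the Alexandrov--Fenchel inequality is due to Shenfeld and van Handel \cite{SvH}. The method was developed in \cite{MS,vHYZ}. Gao and Yuan \cite{GY} recently proved that equality forces a constant triple for flat arrangement polynomials. Chan and Pak \cite{CP26} found the equality cases of the Lam--Postnikov--Pylyavskyy and Okounkov inequalities, which compare products of Schur functions and are of a different kind from \eqref{eq:kostka}. The monotonicity of Kostka numbers in dominance order is classical, and so is the interpretation of their differences that we use. The main new point in Theorem \ref{thm:skew} is the implication (i)$\Rightarrow$(iii). We do not treat the analogue of \eqref{eq:root} for Schubert polynomials, which is also proved in \cite{HMMS}.
\end{remark}

\subsection{Dictionaries between geometry and combinatorics}
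The three numbers in \eqref{eq:flow} are mixed volumes of flow polytopes, and \eqref{eq:flow} is an instance of the Alexandrov--Fenchel inequality. For polytopes, the equality cases of that inequality were found in \cite{SvH}. We take from Ma and Shenfeld \cite{MS} the plan of translating each ingredient of that theorem into combinatorics, as well as the idea of splitting off degenerate parts. Our dictionary is the following.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}
\hline
Geometry & Section & Combinatorics\\
\hline
Criticality of polytopes & \ref{sec:crit} & Amount of flow entering a closed set\\
Subcritical and critical collections & \ref{sec:split} & Splitting and contraction\\
Non-extreme facet normals & \ref{sec:ext} & Edges that are the only exit from a set\\
Translation and dilation & \ref{sec:reduced} & A signed flow from $u$ to $v$\\
Intersection numbers on a flag bundle & \ref{sec:kostka} & Blocked tableaux\\
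\hline
\end{tabular}
\end{center}

Critical collections, which cause the subtle extremals in \cite{MS}, arise here too. The new feature is that they can be removed. The same three numbers are mixed volumes of many different families of polytopes, and after a contraction one of these families is supercritical.

We know of no polytope model for general Kostka numbers. There we use the Hodge index theorem, the algebraic counterpart of the Alexandrov--Fenchel inequality, and apply it to the numbers of blocked tableaux themselves.

\subsection{Organization of paper}
Section \ref{sec:prelim} recalls the link between flows and mixed volumes. Section \ref{sec:suff} proves the sufficiency part of Theorem \ref{thm:flow}, and Section \ref{sec:outline} outlines the converse. The dictionary is built in Sections \ref{sec:crit}--\ref{sec:ext} and applied in Section \ref{sec:reduced}. Section \ref{sec:kostka}, which can be read independently, proves Theorems \ref{thm:skew} and \ref{thm:explicit}.

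\section{Preliminaries}\label{sec:prelim}

For a vector $x\in\R^V$ and a set $S\subseteq V$ we write $x(S):=\sum_{w\in S}x_w$. We may assume that $b(V)=0$, since otherwise there are no flows. Our reference for convex geometry is \cite{Sch}.

\subsection{Flows and polytopes}
Choose integers $r_w\ge2$ for $w\in V$. Form $\hG=(V\cup\{t\},\widehat E)$ by adding a vertex $t$ and $r_w$ parallel \emph{terminal edges} $w\to t$ for each $w$. For $f\in\R^{\widehat E}$, the vector $\partial f$ is recorded at the vertices of $V$ only. Let $o_w$ be the outdegree of $w$ in $\hG$ minus one, and put
\[
L:=\{f\in\R^{\widehat E}:\partial f=0\},\qquad d:=\dim L=o(V),\qquad
P_w:=\{f\in\R_{\ge0}^{\widehat E}:\partial f=\delta_w\}.
\]
Each polytope $P_w$ lies in a translate of $L$. Since $\hG$ is acyclic, flows decompose into paths ending at $t$. Hence
\begin{equation}\label{eq:sum}
\sum_{w}a_wP_w=\{f\in\R_{\ge0}^{\widehat E}:\partial f=a\}\qquad\text{for }a\in\R_{\ge0}^V .
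\end{equation}

\subsection{Flows and mixed volumes}
Let $\MV$ denote mixed volume in $L$, normalized so that $\MV(P,\ldots,P)$ is $d!$ times the lattice volume of $P$. The Lidskii formula \cite{BV}, \cite[Theorem 1.1]{MM} states that the normalized volume of \eqref{eq:sum} equals
\[
\sum_{j\in\Z_{\ge0}^V,\ j(V)=d}\frac{d!}{\prod_wj_w!}\;K_G(j-o)\prod_wa_w^{j_w}.
\]
(In those references the coefficient counts flows on $\hG$ with net flow zero at $t$. Such flows vanish on the terminal edges.) Equivalently, the mixed volume in which each $P_w$ appears $j_w$ times is $K_G(j-o)$.

Call $(r_w)$ \emph{admissible} if $j:=b+o$ is nonnegative and $j_u,j_v\ge2$. All sufficiently large choices are admissible. Let $\PP$ be the collection containing
\[
m_w:=j_w-1_{\{w\in\{u,v\}\}}
\]
copies of $P_w$ for each $w\in V$. It has $d-2\ge2$ members, and
\begin{equation}\label{eq:mv}
|\F_-|=\MV(P_v,P_v,\PP),\qquad|\F_=|=\MV(P_u,P_v,\PP),\qquad|\F_+|=\MV(P_u,P_u,\PP).
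\end{equation}
So \eqref{eq:flow} follows from the Alexandrov--Fenchel inequality.

\subsection{The extremals of the Alexandrov--Fenchel inequality}
For a polytope $C\subset L$ and a unit vector $\omega\in L$, let $h_C(\omega):=\max_{x\in C}\langle\omega,x\rangle$, and let $F(C,\omega)$ be the face on which the maximum is attained.

\begin{definition}
Let $\mathcal C$ be a collection of $d-2$ polytopes in $L$. It is \emph{supercritical} if
\[
\dim\sum_{C\in\mathcal C'}C\ge|\mathcal C'|+2\quad\text{for every nonempty }\mathcal C'\subseteq\mathcal C.
\]
A unit vector $\omega\in L$ is an \emph{extreme normal direction} for $\mathcal C$ if
\[
\dim\sum_{C\in\mathcal C'}F(C,\omega)\ge|\mathcal C'|\quad\text{for every nonempty }\mathcal C'\subseteq\mathcal C.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 2.13, Corollary 2.16]{SvH}}]\label{thm:SvH}
Let $\mathcal C$ be supercritical, and let $C_1,C_2\subset L$ be polytopes with
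\[
\MV(C_1,C_2,\mathcal C)^2=\MV(C_1,C_1,\mathcal C)\,\MV(C_2,C_2,\mathcal C)>0.
\]
Then there are $c\ge0$ and $x\in L$ such that $h_{C_1}(\omega)=h_{cC_2+x}(\omega)$ for every extreme normal direction $\omega$ for $\mathcal C$.
\end{theorem}

\section{Sufficiency}\label{sec:suff}

\begin{proposition}\label{prop:suff}
In Theorem \ref{thm:flow}, \textnormal{(iii)} $\Rightarrow$ \textnormal{(ii)} $\Rightarrow$ \textnormal{(i)}.
\end{proposition}

\begin{proof}
Follow an essential path from $u$ to $v$. Let $\chi\in\Z^E$ be $1$ on the edges traversed forwards, $-1$ on those traversed backwards, and $0$ elsewhere. Then $\partial\chi=\alpha$, and $f\pm\chi\ge0$ for all $f\in\F_=$. The maps $f\mapsto f\pm\chi$ inject $\F_=$ into $\F_\pm$, so $|\F_\pm|\ge|\F_=|>0$. By \eqref{eq:flow}, both inequalities are equalities. This gives (ii), and (i) is immediate from (ii).
\end{proof}

\section{Proof outline}\label{sec:outline}

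It remains to prove (i)$\Rightarrow$(iii). In Sections \ref{sec:crit}--\ref{sec:reduced} we therefore make the following assumption.

\begin{assumption}\label{ass}
$|\F_=|^2=|\F_-||\F_+|>0$. In particular, all three sets are nonempty.
\end{assumption}

We first show that $\PP$ can fail to be supercritical only because of a set of vertices that has no exit and receives at most one unit of flow. A set receiving nothing is deleted, and a set receiving one unit is contracted to a vertex. We then choose the terminal edges so that the polytopes of the contracted vertices do not appear in $\PP$, and Theorem \ref{thm:SvH} applies.

The translation $x$ in that theorem becomes a signed flow that vanishes on every edge whose facet normal is extreme. All terminal edges are of this kind. This forces $c=1$ and yields a path of non-extreme edges from $u$ to $v$. A single non-extreme edge need not be essential, but we will see that all the edges of such a path are.

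\section{Notions of criticality}\label{sec:crit}

A set $S\subseteq V$ is \emph{closed} if no edge of $G$ leaves it. For any $S\subseteq V$, define its \emph{slack} by
\[
\sigma(S):=-b(S)+|S\cap\{u,v\}|.
\]
If $S$ is closed, every flow in $\F_=$ sends exactly $-b(S)$ units into $S$.

\begin{lemma}\label{lem:slack}
Let $S$ be closed. Then $-b(S)\ge0$. If $S$ contains $u$ or $v$, then $\sigma(S)\ge2$.
\end{lemma}

\begin{proof}
The first claim holds because $\F_=\neq\varnothing$. It implies the second when $S$ contains both vertices. If $S$ contains exactly one, then $\alpha(S)=\pm1$. Since $\F_-$ and $\F_+$ are nonempty, we have $-b(S)\pm\alpha(S)\ge0$, and hence $-b(S)\ge1$.
\end{proof}

The first entry of the dictionary bounds dimensions in terms of slack. For $e\in\widehat E$ put $P_w^e:=P_w\cap\{f_e=0\}$. This is nonempty, as $w$ has at least two terminal edges.

\begin{lemma}\label{lem:dim}
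Let $\PP'\subseteq\PP$ be nonempty, and let $W$ be the set of vertices whose polytopes occur in $\PP'$.
\begin{enumerate}[(a)]
\item If $S\supseteq W$ is the set of vertices reachable from $W$ in $G$, then
\[
\dim\sum_{P_w\in\PP'}P_w\ge|\PP'|+\sigma(S).
\]
\item Let $e\in\widehat E$. If $S\supseteq W$ is the set of vertices of $V$ reachable from $W$ without using $e$, then
\[
\dim\sum_{P_w\in\PP'}P^e_w\ge|\PP'|+\sigma(S)-1_{\{\text{the tail of $e$ is in }S\}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be $\hG$ in case (a) and $\hG-e$ in case (b). By \eqref{eq:sum} for $H$, the Minkowski sum consists of all nonnegative flows on $H$ with a fixed divergence whose support is $W$. These flows vanish on the edges with tail outside $S$. Every edge of $H$ with tail in $S$ lies on a path from $W$ to $t$, so some point of the sum is positive on all such edges. The divergence equations at the vertices of $S$ are independent, because each vertex has a terminal edge in $H$.

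The dimension is therefore the number of edges of $H$ with tail in $S$, minus $|S|$. This is $o(S)$, reduced by one if an edge with tail in $S$ was deleted. On the other hand,
\[
|\PP'|\le m(S)=o(S)+b(S)-|S\cap\{u,v\}|=o(S)-\sigma(S).\qedhere
\]
\end{proof}

\section{Splitting and contraction}\label{sec:split}

By the last two lemmas, supercriticality is threatened only by closed sets that avoid $u$ and $v$ and have $b(S)\in\{0,-1\}$.

\begin{definition}
A vertex $z\notin\{u,v\}$ is a \emph{unit sink} if $\{z\}$ is closed and $b_z=-1$. The pair $(G,b)$ is \emph{reduced} if every nonempty closed set $S$ that avoids $u$ and $v$ and has $b(S)\in\{0,-1\}$ consists of a single unit sink.
\end{definition}

\begin{proposition}\label{prop:reduce}
If $(G,b)$ is not reduced, there is a pair $(G',b')$ with fewer vertices, containing $u$ and $v$, which satisfies Assumption \ref{ass} and whose essential paths are essential paths of $(G,b)$.
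\end{proposition}

\begin{proof}
There is a nonempty closed set $S$ avoiding $u$ and $v$ such that either $b(S)=0$, or $b(S)=-1$ and $|S|\ge2$. Let $\beta$ denote any of $b-\alpha$, $b$, $b+\alpha$. These three vectors agree on $S$.

\emph{Splitting.} Suppose that $b(S)=0$. No flow enters $S$, so
\[
\F_G(\beta)=\F_{G-S}(\beta|_{V\setminus S})\times\F_{G[S]}(b|_S).
\]
The second factor is nonempty and does not depend on $\beta$. We take $G':=G-S$ and $b':=b|_{V\setminus S}$.

\emph{Contraction.} Suppose that $b(S)=-1$ and $|S|\ge2$. Every flow sends one unit into $S$, along a single edge. For an edge $e$ entering $S$, with tail $e^-$ and head $e^+$, put $n_e:=K_{G[S]}(b|_S+\delta_{e^+})$. Then
\begin{equation}\label{eq:contract}
K_G(\beta)=\sum_{e\text{ entering }S}n_e\,K_{G-S}(\beta|_{V\setminus S}-\delta_{e^-}).
\end{equation}
Form $G'$ by replacing $S$ with one vertex $z$, and each entering edge $e$ with $n_e$ parallel edges $e^-\to z$. Put $b'_z:=-1$ and $b':=b$ on $V\setminus S$. The graph $G'$ is acyclic, and its three counts are also given by \eqref{eq:contract}. So it satisfies Assumption \ref{ass}.

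The flows in $\F_G(b)$ and in $\F_{G'}(b')$ have the same set of restrictions to $G-S$, namely the union of the sets $\F_{G-S}(b|_{V\setminus S}-\delta_{e^-})$ over all $e$ with $n_e>0$. Hence the same edges of $G-S$ are essential in both graphs. Finally, each flow in $\F_{G'}(b')$ uses only one edge at $z$, so no essential path of $G'$ passes through $z$.
\end{proof}

A unit sink still has slack one. It is at this point that we use the freedom to choose the terminal edges.

\begin{proposition}\label{prop:super}
Suppose that $(G,b)$ is reduced. Then every nonempty closed set has slack at least $1$, and there is an admissible choice of $(r_w)$ for which $\PP$ is supercritical.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:slack}, a nonempty closed set has slack at least $2$ unless it consists of a single unit sink, in which case its slack is $1$. Put $r_z:=2$ for each unit sink $z$. Then $o_z=1$ and $m_z=j_z=0$. For every other vertex take $r_w\ge 2$ so large that $j_w\ge2$. This choice is admissible.

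The set $S$ in Lemma \ref{lem:dim}(a) is closed and contains a vertex with $m_w>0$. It is therefore not a single unit sink, and $\sigma(S)\ge2$.
\end{proof}

From now on $(G,b)$ is reduced, and $(r_w)$ is chosen as in Proposition \ref{prop:super}.

\section{The extreme normal directions}\label{sec:ext}

Let $y_w\in P_w$ be the indicator vector of one terminal edge at $w$, and put $Q_w:=P_w-y_w\subset L$. We identify $\PP$ with the corresponding collection of translates.

Every edge $e\in\widehat E$ lies on an undirected cycle of $\hG$, so the coordinate $f_e$ does not vanish identically on $L$. Hence there are a unit vector $\omega_e\in L$ and a number $\gamma_e>0$ with $\langle\omega_e,f\rangle=-\gamma_ef_e$ for all $f\in L$. The minimum of $f_e$ on $P_w$ is zero, which gives
\begin{equation}\label{eq:support}
h_{Q_w}(\omega_e)=\gamma_e\,(y_w)_e,\qquad F(Q_w,\omega_e)=P_w^e-y_w.
\end{equation}
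We call the edge $e$ \emph{extreme} if $\omega_e$ is an extreme normal direction for $\PP$.

\begin{proposition}\label{prop:dir}
\begin{enumerate}[(a)]
\item Every terminal edge is extreme.
\item If $e\in E$ is not extreme, there is a set $S_e\subseteq V$ such that $e$ is the unique edge of $G$ leaving $S_e$, and $b(S_e)\ge|S_e\cap\{u,v\}|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e\in\widehat E$ be an edge that is not extreme. By \eqref{eq:support} and Lemma \ref{lem:dim}(b), there is a nonempty set $S\subseteq V$ with $\sigma(S)\le0$ which no edge of $G$ other than $e$ leaves. By Proposition \ref{prop:super}, $S$ is not closed. So $e$ is an edge of $G$ and leaves $S$. This proves (a). Part (b) follows with $S_e:=S$, since its inequality is a restatement of $\sigma(S)\le0$.
\end{proof}

Conservation of flow on $S_e$ gives
\begin{equation}\label{eq:cut}
f_e=b(S_e)+\sum_{e'\text{ entering }S_e}f_{e'}\qquad\text{for all }f\in\F_=.
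\end{equation}

\section{Reduced networks}\label{sec:reduced}

We now read off the translation and the dilation in Theorem \ref{thm:SvH}.

\begin{lemma}\label{lem:path}
There is a simple undirected path in $G$ from $u$ to $v$ none of whose edges is extreme.
\end{lemma}

\begin{proof}
By \eqref{eq:mv} and Proposition \ref{prop:super}, Theorem \ref{thm:SvH} applies to $Q_u$, $Q_v$ and $\PP$. Let $c\ge0$ and $x\in L$ be as in that theorem. By \eqref{eq:support}, every extreme edge $e$ satisfies $(y_u)_e=c\,(y_v)_e-x_e$. Thus the signed flow
\[
\zeta:=y_u-c\,y_v+x
\]
vanishes on all extreme edges, and $\partial\zeta=\delta_u-c\,\delta_v$.

By Proposition \ref{prop:dir}(a), $\zeta$ is supported on $E$. Hence $\partial\zeta$ sums to zero over each connected component of the graph with vertex set $V$ and edge set $\{e:\zeta_e\ne0\}$. Applied to the component of $u$, this shows that it contains $v$, and that $c=1$.
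\end{proof}

\begin{lemma}\label{lem:essential}
The path in Lemma \ref{lem:path} is essential.
\end{lemma}

\begin{proof}
Let $N$ be the set of edges of the path that are not essential, and suppose that $N\neq\varnothing$. Let $e\in N$. Some $f\in\F_=$ has $f_e=0$. Then \eqref{eq:cut} and Proposition \ref{prop:dir}(b) show that
\begin{equation}\label{eq:weak}
b(S_e)=0,\qquad u,v\notin S_e,\qquad\text{no essential edge enters }S_e.
\end{equation}
The path begins and ends outside $S_e$, and it crosses the boundary of $S_e$ at $e$. So it crosses that boundary at a second edge $e'$. As $e$ is the only edge directed out of $S_e$, the edge $e'$ is directed into $S_e$. By \eqref{eq:weak}, $e'\in N$.

Iterating $e\mapsto e'$ in the finite set $N$, we obtain distinct edges $e_1,\ldots,e_k$, indexed modulo $k$, such that $e_{i+1}$ enters $S_i:=S_{e_i}$ for every $i$. Fix any $f\in\F_=$. By \eqref{eq:cut},
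\[
f_{e_1}\ge f_{e_2}\ge\cdots\ge f_{e_k}\ge f_{e_1}.
\]
All these numbers are therefore equal. By \eqref{eq:cut} again, $f$ vanishes on every edge entering $S_i$ other than $e_{i+1}$.

Let $S:=S_1\cup\cdots\cup S_k$. Both ends of each $e_i$ lie in $S$, since its tail is in $S_i$ and its head is in $S_{i-1}$. An edge leaving $S$ would leave some $S_i$ and so would equal $e_i$. Hence $S$ is closed. An edge entering $S$ enters some $S_i$ and differs from $e_{i+1}$, so $f$ vanishes on it. Hence $b(S)=0$. But $S$ is nonempty and avoids $u$ and $v$, which contradicts the assumption that $(G,b)$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
By Proposition \ref{prop:suff}, it suffices to show that Assumption \ref{ass} implies the existence of an essential path. We use induction on $|V|$. If $(G,b)$ is reduced, apply Lemmas \ref{lem:path} and \ref{lem:essential}. Otherwise apply the induction hypothesis to the pair given by Proposition \ref{prop:reduce}.
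\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cap}]
Replace each edge $e=(w,w')$ of finite capacity by a new vertex $z_e$ and two edges $w\to z_e$ and $w'\to z_e$. Put $b_{z_e}:=-c_e$, and increase $b_{w'}$ by $c_e$. The resulting graph is acyclic. Its flows correspond bijectively to the bounded flows on $D$, the two new edges carrying $f_e$ and $c_e-f_e$. A simple path from $u$ to $v$ through $z_e$ uses both new edges, and both are essential exactly when $0<f_e<c_e$ for all $f$. Now apply Theorem \ref{thm:flow}.
\end{proof}

\section{Kostka numbers}\label{sec:kostka}

\subsection{Blocked tableaux}
Assume that $K_{\lambda/\kappa,\mu}>0$, and put $M:=p+q$. Let $h_r$ denote the complete homogeneous symmetric function, with $h_r=0$ for $r<0$, and let $h_\nu:=\prod_kh_{\nu_k}$. Using the Hall inner product, define
\[
A_r:=\langle s_{\lambda/\kappa},\,h_{M-r}h_rh_\nu\rangle=K_{\lambda/\kappa,(M-r,r,\nu)}\qquad(r\in\Z).
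\]
Then $A_r=A_{M-r}$, and \eqref{eq:kostka} reads $A_q^2\ge A_{q-1}A_{q+1}$. For $0\le r\le M/2$, the Jacobi--Trudi identity gives
\begin{equation}\label{eq:B}
B_r:=A_r-A_{r-1}=\langle s_{\lambda/\kappa},\,s_{(M-r,r)}h_\nu\rangle\ge0.
\end{equation}
By the Littlewood--Richardson rule, $B_q$ is the number of blocked tableaux. The aim is to show that the differences $B_r$ are again log-concave.

\subsection{Intersection numbers}
All varieties below are irreducible, complex and projective. For a vector bundle $\mathcal E$ of rank $g$, let $h_r(\mathcal E)$ be $h_r$ evaluated at its Chern roots. Let $\pi:\mathbb P(\mathcal E)\to X$ be the bundle of rank one quotients, and $\xi:=c_1(\mathcal O(1))$. Then
\begin{equation}\label{eq:push}
\pi_*\xi^{\,r+g-1}=h_r(\mathcal E)\qquad(r\ge1-g),
\end{equation}
and $\xi$ is nef when $\mathcal E$ is globally generated.

We use the Hodge index theorem in the following form; see \cite[\S1.6]{Laz}. If $N_1,\ldots,N_{D-2}$ are nef classes on a variety of dimension $D\geq 2$, then the bilinear form $\int xy\,N_1\cdots N_{D-2}$ on divisor classes has at most one positive eigenvalue. (For ample classes, restrict to a general complete intersection surface and resolve it. The nef case follows by taking limits.)

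The next lemma is a simple instance of the Hodge--Riemann theory of Schur classes developed by Ross and Toma \cite{RT}. We include its short proof.

\begin{lemma}\label{lem:hodge}
Let $\Omega$ be a class of degree $\dim X-2$ on $X$ which is a product of classes $h_r(\mathcal E)$ of globally generated bundles. If $x,y$ are Cartier divisor classes and $x$ is nef, then
\[
\Big(\int\Omega\,xy\Big)^2\ge\int\Omega\,x^2\cdot\int\Omega\,y^2.
\]
\end{lemma}

\begin{proof}
Pass to the fiber product over $X$ of the projective bundles $\mathbb P(\mathcal E)$, with one factor for each factor of $\Omega$. It is irreducible, and by \eqref{eq:push} the class $\Omega$ is the push-forward of a product of nef classes. So the form $\int\Omega\,xy$ has at most one positive eigenvalue, and $\int\Omega\,x^2\ge0$. If $\int\Omega\,x^2=0$, the claim is trivial. Otherwise it is the reverse Cauchy--Schwarz inequality.
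\end{proof}

The class $y$ is not required to be nef, and we will need this freedom.

\begin{proposition}\label{prop:AB}
\begin{enumerate}[(a)]
\item $A_r^2\ge A_{r-1}A_{r+1}$ for $0\le r\le M$.
\item $B_r^2\ge B_{r-1}B_{r+1}$ for $1\le r\le M/2-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $g\ge2$ and $n'>g$ such that $\lambda$ fits in a rectangle with $g$ rows and $n'-g$ columns. Let $\mathcal E$ be the dual of the tautological subbundle on $\mathrm{Gr}(g,n')$. It is a quotient of $\mathcal O^{n'}$. Let $Z$ be the Richardson variety of $\lambda/\kappa$, which is irreducible of dimension $|\lambda|-|\kappa|$ \cite{Bri}. Schubert calculus \cite[\S9.4]{Ful} gives
\[
\int_Z\varphi(\mathcal E)=\langle s_{\lambda/\kappa},\varphi\rangle
\]
for every symmetric function $\varphi$ of that degree.

(a) This is the known inequality \eqref{eq:kostka}. On $\mathbb P(\mathcal E)\times_Z\mathbb P(\mathcal E)$, let $x$ and $y$ be the two tautological classes. Apply Lemma \ref{lem:hodge} with $\Omega=x^{M-r+g-2}\,y^{r+g-2}\,h_\nu(\mathcal E)$, and use \eqref{eq:push}.

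(b) On $\mathbb P(\mathcal E)\to Z$, let $\mathcal E_1$ be the tautological quotient and $\mathcal E'$ its kernel. Let $X:=\mathbb P(\mathcal E')$. Put $x:=c_1(\mathcal E_1)$, and let $y$ be the tautological class of $\mathbb P(\mathcal E')$. By \eqref{eq:push}, the push-forward of $y^{s+g-2}$ to $\mathbb P(\mathcal E)$ is
\[
h_s(\mathcal E')=h_s(\mathcal E)-x\,h_{s-1}(\mathcal E).
\]
Pushing forward once more, we obtain for $0\le s\le M/2$
\begin{equation}\label{eq:Bint}
\int_Xx^{M-s+g-1}\,y^{s+g-2}\,h_\nu(\mathcal E)=\int_Z(h_{M-s}h_s-h_{M-s+1}h_{s-1})(\mathcal E)\,h_\nu(\mathcal E)=B_s.
\end{equation}

On $X$, the bundle $\mathcal E$ has a rank two quotient $\mathcal E_2$ with Chern roots $x$ and $y$. Let $\mathcal R$ be the kernel of the surjection $\mathcal O^{n'}\to\mathcal E_2$. Its dual is globally generated, and $\sum_sh_s(\mathcal R^*)=c(\mathcal R)^{-1}=c(\mathcal E_2)$. In particular, $xy=h_2(\mathcal R^*)$. For $1\le r\le M/2-1$, the class
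\[
\Omega:=x^{M-r+g-2}\,y^{r+g-3}\,h_\nu(\mathcal E)=h_{M-2r+1}(\mathcal E_1)\;h_2(\mathcal R^*)^{r+g-3}\;h_\nu(\mathcal E)
\]
therefore satisfies the hypothesis of Lemma \ref{lem:hodge}, and $x$ is nef. By \eqref{eq:Bint}, the integrals of $\Omega\,x^2$, $\Omega\,xy$ and $\Omega\,y^2$ are $B_{r-1}$, $B_r$ and $B_{r+1}$.
\end{proof}

\subsection{The extremals}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
The implication (ii)$\Rightarrow$(i) is clear. Suppose that (iii) holds, so that $B_q=0$ and $A_{q-1}=A_q>0$. If $p=q$, then $A_{q+1}=A_{q-1}$. If $p=q+1$, then $A_{q+1}=A_q$. If $p\ge q+2$, then $A_{q+1}\ge A_q$ by \eqref{eq:B}, and $A_{q+1}\le A_q$ by Proposition \ref{prop:AB}(a). In each case (ii) holds.

It remains to show that
\begin{equation}\label{eq:defect}
A_q^2-A_{q-1}A_{q+1}\ge B_q\qquad\text{when }B_q>0.
\end{equation}
This gives (i)$\Rightarrow$(iii) and the final assertion. If $p\le q+1$, then $A_{q+1}\le A_q$, so the left side is at least $A_qB_q\ge B_q$.

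Suppose that $p\ge q+2$, so that $B_{q+1}$ is defined. Let $r_0$ be the smallest index with $B_{r_0}>0$. We claim that $B_r>0$ for $r_0\le r\le q$. Indeed, if $B_r=0$ for some $r_0<r<q$, then $A_r=A_{r-1}>0$. Proposition \ref{prop:AB}(a) then gives $B_{r+1}=0$, and repeating the argument gives $B_q=0$, a contradiction.

By Proposition \ref{prop:AB}(b), the ratios $B_{r+1}/B_r$ are thus nonincreasing for $r_0\le r\le q$. Since $A_s=B_{r_0}+\cdots+B_s$, we conclude that
\[
A_q^2-A_{q-1}A_{q+1}=A_qB_q-A_{q-1}B_{q+1}
=B_{r_0}B_q+\sum_{r=r_0}^{q-1}(B_{r+1}B_q-B_rB_{q+1})\ge B_{r_0}B_q.
\]
This proves \eqref{eq:defect}, because $B_{r_0}$ is a positive integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
First let $\kappa=\varnothing$, and put $\rho:=(p,q)$. Then $B_q=K_{\lambda/\rho,\nu}$, understood to be zero if $\rho\not\subseteq\lambda$. By Theorem \ref{thm:skew}, we must decide when this number vanishes. Pad all partitions with zeros, and write
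\[
\Lambda_k:=\lambda_1+\cdots+\lambda_k,\qquad N_k:=\nu_1+\cdots+\nu_k.
\]

Among the Schur functions occurring in a skew Schur function there is a largest one in dominance order. It is indexed by the conjugate of the partition formed by the column lengths \cite[Proposition 3.1]{McN}. So, when $\rho\subseteq\lambda$, we have $K_{\lambda/\rho,\nu}>0$ exactly when $N_k\le\sum_c\min(k,\lambda'_c-\rho'_c)$ for all $k\geq 1$. Counting by rows the cells $(a,c)$ of $\lambda$ with $a\le k+\rho_c'$ gives
\[
\sum_c\min(k,\lambda'_c-\rho'_c)=\Lambda_k+\min(\lambda_{k+1},p)+\min(\lambda_{k+2},q)-p-q.
\]
Therefore $B_q>0$ if, and only if,
\[
p+q+N_k\le\Lambda_k+\min(\lambda_{k+1},p)+\min(\lambda_{k+2},q)\qquad\text{for all }k\ge0,
\]
where the case $k=0$ expresses $\rho\subseteq\lambda$. For each $k$ this is the conjunction of four inequalities:
\[
N_k\le\Lambda_k,\qquad p+N_k\le\Lambda_{k+1},\qquad p+q+N_k\le\Lambda_{k+2},\qquad q+N_k\le\Lambda_k+\lambda_{k+2}.
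\]
The first three hold because $K_{\lambda\mu}>0$, that is, because $\lambda$ dominates the decreasing rearrangement of $\mu$. For the same reason the fourth holds when $k\ge n-1$, as then $q+N_k=q+N_{n-2}\le\Lambda_{n-1}\le\Lambda_k$. Hence $B_q=0$ exactly when the fourth fails for some $k\le n-2$. This is \eqref{eq:crit}.

For a skew shape, expand $s_{\lambda/\kappa}=\sum_\theta c^\lambda_{\kappa\theta}s_\theta$ in \eqref{eq:B} to get
\[
B_q=\sum_\theta c^\lambda_{\kappa\theta}\,K_{\theta/\rho,\nu},\qquad\text{where }0\le K_{\theta/\rho,\nu}\le K_{\theta\mu}.
\]
The sum vanishes exactly when each term does, and the straight case completes the proof.
\end{proof}

\section*{Notation index}
\begin{itemize}
\item $\F_-,\F_=,\F_+$: the flows with divergence $b-\alpha$, $b$, $b+\alpha$; Section 1.2.
\item $p,q,\nu$: the larger and smaller of $\mu_i,\mu_j$, and the other entries of $\mu$; Section 1.2.
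\item $\hG$, $r_w$, $o_w$, $P_w$, $m_w$, $\PP$: the polytope model; Section \ref{sec:prelim}.
\item $\sigma(S)$, $P_w^e$: slack and faces; Section \ref{sec:crit}.
\item $\omega_e$, $S_e$: the normal of an edge, and the set attached to a non-extreme edge; Section \ref{sec:ext}.
\item $A_r$, $B_r$: Kostka numbers along a root string, and their differences; Section \ref{sec:kostka}.
\end{itemize}

\end{document}
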